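\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\DS}{{\mathcal{DS}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Domination for Block and Long-Range Operators]{Domination and the Spectrum of Singular Block and Long-Range Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Johnson's theorem for every operator on $\ell^2(\Z,\C^d)$ whose matrix decays exponentially away from the diagonal. An energy is in the resolvent set if and only if an explicit cocycle on a weighted semi-infinite wedge space admits dominated splitting. We do not assume self-adjointness, finite range, small coupling, or invertibility of the hopping terms. The rate of domination is the decay rate of the Green's function, and exponential decay of the matrix is necessary. For block Jacobi operators with arbitrary singular blocks, the cocycle reduces to a finite matrix with polynomial entries; the scalar self-adjoint case is the theorem of Alkorn and Zhang. Finally, we obtain the dynamically defined versions over any compact base.
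\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

This paper describes the spectrum of a one-dimensional lattice operator through the dynamics of a cocycle. Fix $d\ge1$ and write $\ell^2=\ell^2(\Z,\C^d)$. We consider operators given by $d\times d$ blocks $L_{n,m}$ as
\begin{equation}\label{eq:L}
(L\psi)_n=\sum_{m\in\Z}L_{n,m}\psi_m,\qquad \|L_{n,m}\|\le Me^{-\gamma|n-m|},
\end{equation}
for some $M,\gamma>0$. The spectrum and the resolvent set are denoted by $\sigma(L)$ and $\rho(L)$. A basic example is the block Jacobi operator
\begin{equation}\label{eq:J}
(J\psi)_n=c_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1},
\end{equation}
where $a,b,c$ are bounded sequences of $d\times d$ matrices, any of which may be singular. It is self-adjoint when $c_n=a_n^*$ and $b_n=b_n^*$. Every bounded operator of finite range takes the form \eqref{eq:J} after grouping sites.

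We also consider dynamically defined families. Let $T$ be a homeomorphism of a compact metric space $\Omega$. Let $h_k$, $k\in\Z$, be continuous $d\times d$ matrix functions on $\Omega$ with $\|h_k\|_\infty\le Me^{-\gamma|k|}$, and put
\begin{equation}\label{eq:Lomega}
(L_\omega\psi)_n=\sum_{k\in\Z}h_k(T^n\omega)\psi_{n+k}.
\end{equation}

\subsection{Review of Johnson's theorem and its extensions}

Johnson \cite{J} identified the resolvent set of a Schr\"odinger operator with the set of uniformly hyperbolic energies; see \cite{Z} for a version for sequences. Marx \cite{M} found that domination is the right substitute for singular quasiperiodic Jacobi operators. Our starting point is the following result \cite[Theorem 4]{AZ}, which has a dynamical counterpart over transitive bases.

\begin{theorem}[Alkorn--Zhang]\label{t:AZ}
Let $d=1$ and let $J$ be self-adjoint. Then $E\in\rho(J)$ if and only if the sequence
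$\left(\begin{smallmatrix}E-b_n&-\overline{a_{n-1}}\\ a_n&0\end{smallmatrix}\right)$
admits dominated splitting.
\end{theorem}

The other extensions known to us need further hypotheses. Haro and Puig \cite{HP}, and Vieira Oliveira and Carvalho \cite{VC}, treat self-adjoint block operators with invertible hopping. Ge, Jitomirskaya, You and Zhou \cite{GJYZ} allow complex potentials in Schr\"odinger operators. For infinite range there is no transfer matrix in the usual sense. Li, Wang, You and Zhou \cite{LWYZ} recently obtained a Johnson theorem in that case, in terms of a finite-dimensional center cocycle, for constant analytic hopping and a small potential over a minimal base. In a different language, Ben-Artzi, Gohberg and Kaashoek \cite{BGK} related invertibility to dichotomies of implicit singular difference equations.

\subsection{The case with block and long-range operators and strategy of proofs}

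For a sequence of operators $B(n):\CH_n\to\CH_{n+1}$ between Hilbert spaces, put $B_N(n)=B(n+N-1)\cdots B(n)$ and $B_0(n)=I$.

\begin{defi}\label{d:DS}
The sequence $B$ is \emph{dominated at rate} $\kappa>0$ if there are a constant $K\ge1$, rank-one idempotents $p_n$ on $\CH_n$, and unit vectors $v_n\in\Ran p_n$ such that for all $n\in\Z$:
\begin{enumerate}
\item $p_{n+1}B(n)=B(n)p_n$;
\item $\|B_N(n)(1-p_n)\|\le Ke^{-\kappa N}\|B_N(n)v_n\|$ for all $N\ge0$;
\item $\|p_n\|\le K$;
\item $\|B(n)v_n\|\ge K^{-1}$ and $\|B(n)\|\le K$.
\end{enumerate}
We write $B\in\DS$ if this holds for some $\kappa>0$.
\end{defi}

For bounded sequences of $2\times2$ matrices this is equivalent to \cite[Definition 1]{AZ}, with $E^u(n)=\Ran p_n$ and $E^s(n)=\ker p_n$. Indeed, (3) is the uniform angle condition, (4) is derived in \cite[Remark 1]{AZ}, and (2) follows by iteration. See \cite{SZ} for a description by singular values.

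We begin with \eqref{eq:J}. When $a_n$ is invertible, put
\[
A^E(n)=\begin{pmatrix}a_n^{-1}(E-b_n)&-a_n^{-1}c_{n-1}\\ I&0\end{pmatrix},\qquad
B^{E,k}(n)=\det(a_n)\,\Lambda^kA^E(n),\quad 0\le k\le 2d.
\]
We show in Section~\ref{s:block} that each entry of $B^{E,k}(n)$ is zero or, up to sign, a $d\times d$ minor of $(c_{n-1},\ b_n-E,\ a_n)$. Hence $B^{E,k}(n)$ is defined for singular $a_n$ too. Let $B^E=\bigoplus_kB^{E,k}$.

\begin{theorem}\label{t:block}
Let $J$ be any operator of the form \eqref{eq:J}.
\begin{enumerate}
\item[(a)] $\rho(J)=\{E\in\C:B^E\in\DS\}$.
\item[(b)] If $J$ is self-adjoint, then $\rho(J)=\{E\in\C:B^{E,d}\in\DS\}$.
\item[(c)] If $J$ is self-adjoint, $\|a_n\|\le\alpha$ with $\alpha>0$, and $\delta=\dist(E,\sigma(J))>0$, then $B^{E,d}$ is dominated at every rate below $2\operatorname{arsinh}(\delta/2\alpha)$. This number is optimal for all $d,\alpha,\delta$.
\end{enumerate}
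\end{theorem}

For $d=1$, part (b) is Theorem~\ref{t:AZ}. Without self-adjointness both inclusions in (b) fail, so the other exterior powers are needed. For example, take $d=1$, $a_n=1$ and $b_n=c_n=0$. The spectrum is the unit circle, but $B^{E,1}=\left(\begin{smallmatrix}E&0\\1&0\end{smallmatrix}\right)$ is dominated exactly when $E\ne0$.

We now pass to \eqref{eq:L}. A \emph{site} is a pair $x=(n,s)\in\Z\times\{1,\dots,d\}$, and $[x]=n$ is its \emph{level}. Sites are ordered lexicographically. We write $e_x$ for the standard basis vectors and $L(x,y)$ for the scalar entries of $L$. A \emph{configuration} is a set $S=\{x_1<x_2<\cdots\}$ of sites that is bounded below and contains all sites of sufficiently large level. Put $e_S=e_{x_1}\wedge e_{x_2}\wedge\cdots$.

A \emph{weight} is a nondecreasing function $w$ on $\{0,1,2,\dots\}$ such that $w(0)=1$ and $w(k+1)/w(k)$ is bounded. Unless we say otherwise,
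\[
w(k)=e^{\beta k}\quad\text{with a fixed }\beta\in(0,\gamma).
\]
Put $w_n(x)=w(\dist([x],\{n-1,n\}))$. Let $\CF_n$ be the Hilbert space with orthogonal basis $\{e_S\}$ and
\[
\|e_S\|_n=\prod_{x\in S,\ [x]<n}w_n(x)^{-1}\prod_{x\notin S,\ [x]\ge n}w_n(x).
\]
It is graded by the \emph{charge}
\[
q_n(S)=\#\{x\in S:[x]<n\}-\#\{x\notin S:[x]\ge n\}.
\]
Let $\e(e_x)$ be exterior multiplication by $e_x$ on the left. Let $\iota(e_x)$ be the contraction, which moves $e_x$ to the front and deletes it, and kills $e_S$ if $x\notin S$. Extend $\e$ and $\iota$ linearly. If $r_x$ denotes row $x$ of $L-E$, our cocycle is
\begin{equation}\label{eq:W}
W^E(n)=\iota(r_{(n,d)})\cdots\iota(r_{(n,1)}):\CF_n\to\CF_{n+1}.
\end{equation}
It involves only the $n$th equation of $L\psi=E\psi$. It is uniformly bounded and preserves the charge (Section~\ref{ss:wedge}). We write $W^{E,q}$ for its restriction to charge $q$. Let $P_n$ be the coordinate projection onto the levels $\ge n$. The following is our main result.

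\begin{theorem}\label{t:main}
Let $L$ be any operator of the form \eqref{eq:L}.
\begin{enumerate}
\item[(a)] $\rho(L)=\{E\in\C:W^E\in\DS\}$.
\item[(b)] Let $0<\kappa<\beta$. Then $W^E$ is dominated at rate $\kappa$ if and only if $E\in\rho(L)$ and $|(L-E)^{-1}(x,y)|\le Ce^{-\kappa|[x]-[y]|}$ for some $C$ and all $x,y$. In that case the dominant line has charge $q=-\ind\big(P_0(L-E)|_{\Ran P_0}\big)$, and $W^{E,q}$ is dominated at rate $2\kappa$.
\item[(c)] If $L$ is self-adjoint, then $\rho(L)=\{E\in\C:W^{E,0}\in\DS\}$.
\end{enumerate}
\end{theorem}

Unlike the center cocycle of \cite{LWYZ}, $W^E$ is infinite-dimensional. In exchange it is explicit, is polynomial in $E$, and needs no smallness. The hypothesis of exponential decay cannot be weakened by changing the weight.

\begin{prop}\label{p:sharp}
Let $w$ be any weight, and let $L$ be a bounded operator on $\ell^2$ with
\begin{equation}\label{eq:rows}
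\sup_x\sum_y|L(x,y)|^2w_{[x]}(y)^2<\infty .
\end{equation}
If $W^E\in\DS$ for a single $E$, then $L$ satisfies \eqref{eq:L} for some $M,\gamma>0$.
\end{prop}

On the other hand, the diagonal blocks need not be bounded.

\begin{corollary}\label{c:unbounded}
Let $H=L+\bigoplus_nf_n$, where $L$ satisfies \eqref{eq:L} and the $f_n$ are arbitrary $d\times d$ matrices, with domain $\{\psi\in\ell^2:(f_n\psi_n)_n\in\ell^2\}$. Put $D_n=I+(f_nf_n^*)^{1/2}$, and define $W^E$ from the rows of $H-E$. Then $E\in\rho(H)$ if and only if the sequence $W^E(n)/\det D_n$ is in $\DS$. If $L$ has the form \eqref{eq:J}, the same holds with $B^E$ in place of $W^E$.
\end{corollary}

\begin{remark}
Unbounded hopping cannot be allowed. Take $d=1$, $b_n=0$ and $a_n=c_n=1+|n|$. Then $J$ is self-adjoint by Carleman's criterion, so $i\in\rho(J)$. But $B^i(n)/a_n$ tends to a unitary matrix, so no scalar normalization of $B^i$ or $B^{i,1}$ is dominated.
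\end{remark}

Finally, consider \eqref{eq:Lomega}. Translation identifies each $\CF_n$ isometrically with $\CF_0$. Thus the operators $W^E(0)$ of $L_\omega$ form a norm-continuous cocycle $W^E(\omega)$ on $\CF_0$. We write $(T,W^E)\in\DS$ if Definition~\ref{d:DS} holds along all orbits, with common constants and with $p_n=p(T^n\omega)$ for a continuous map $p$.

\begin{theorem}\label{t:dyn}
For every family \eqref{eq:Lomega},
\[
\bigcap_{\omega\in\Omega}\rho(L_\omega)=\{E\in\C:(T,W^E)\in\DS\}.
\]
If $\omega_0$ has a dense orbit, this set equals $\rho(L_{\omega_0})$. One may replace $W^E$ by $W^{E,0}$ for self-adjoint families, by $B^E$ for block Jacobi families, and by $B^{E,d}$ for self-adjoint block Jacobi families.
\end{theorem}

The proof of Theorem~\ref{t:main} has two directions. In Section~\ref{s:DStoInv} we write the inverse of $L-E$ in terms of the dominant vectors and covectors, by a form of Cramer's rule. In Section~\ref{s:InvtoDS} we use the Green's function to split the space of sequences at each level. We then conjugate $W^E$ to a scalar times the exterior algebra of a contracting cocycle. Neither direction has to distinguish where the coefficients vanish. Sections~\ref{s:block} and~\ref{s:dyn} deduce Theorems~\ref{t:block} and~\ref{t:dyn}.

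The tools are classical. The wedge space is the fermionic Fock space of a polarized Hilbert space \cite{PS}, and fermionic transfer matrices are familiar from statistical mechanics \cite{SML}. The projections in Section~\ref{ss:green} play the role of the dichotomy projections in \cite{BGK}. We also use Mather's weighted shift \cite{Ma}, the Combes--Thomas estimate \cite{CT}, and a standard limit operator argument \cite{CL}.

\section{Stability of Domination and the Wedge Space}

Throughout, $C$ denotes constants that do not depend on the sites, levels or numbers of iterations involved. We write $u\otimes\ell$ for the operator $\xi\mapsto\ell(\xi)u$.

\subsection{Uniqueness and stability of domination}

Let $B\in\DS$. By (1) and (4), we can choose nonzero $u_n\in\Ran p_n$ and functionals $\ell_n$ with
\begin{equation}\label{eq:norm}
p_n=u_n\otimes\ell_n,\qquad \ell_n(u_n)=1,\qquad B(n)u_n=u_{n+1},\qquad \ell_{n+1}B(n)=\ell_n .
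\end{equation}
With $\mu_n=\|u_n\|$, conditions (2)--(4) give
\begin{equation}\label{eq:rankone}
\|\ell_n\|\le\frac K{\mu_n},\qquad \frac1K\le\frac{\mu_{n+1}}{\mu_n}\le K,\qquad
\|B_N(n)-u_{n+N}\otimes\ell_n\|\le Ke^{-\kappa N}\frac{\mu_{n+N}}{\mu_n}.
\end{equation}
Conversely, \eqref{eq:norm} and \eqref{eq:rankone} imply that a bounded sequence is dominated at rate $\kappa$. The next two lemmas are standard, and we include proofs in the form we need.

\begin{lemma}\label{l:unique}
Let $B$ and $\tilde B$ be dominated with the same $K$ and $\kappa$. Then for all $N\ge1$,
\[
\|p_n-\tilde p_n\|\le Ce^{-\kappa N}+C^N\max_{|j-n|\le N}\|B(j)-\tilde B(j)\|,\qquad C=C(K).
\]
In particular, the $p_n$ are determined by $B$. If $B$ preserves an orthogonal $\Z$-grading, then all $p_n$ are supported in a single degree, and the restriction of $B$ to that degree is dominated.
\end{lemma}

\begin{proof}
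Let $A=B_N(m)$, $\tilde A=\tilde B_N(m)$ and $\lambda=\|\tilde A\tilde v_m\|$. Then $\lambda\ge K^{-N}$ and $\|\tilde A\|\le2K\lambda$. The operator $(1-p_{m+N})A=A(1-p_m)$ has norm at most $Ke^{-\kappa N}\|A\|$. Hence
\[
\max\{\|(1-p_{m+N})\tilde A\|,\ \|\tilde A(1-p_m)\|\}\le2K^2e^{-\kappa N}\lambda+2K\|A-\tilde A\|.
\]
Since $\tilde A$ maps $\Ran\tilde p_m$ onto $\Ran\tilde p_{m+N}$ and multiplies norms there by $\lambda$,
\[
\|(1-p_{m+N})\tilde p_{m+N}\|\le\frac K\lambda\|(1-p_{m+N})\tilde A\|,\qquad
\|\tilde p_m(1-p_m)\|\le\frac K\lambda\|\tilde A(1-p_m)\|.
\]
Use the first bound with $m=n-N$. Use the second with $m=n$ and with $B,\tilde B$ exchanged. The estimate follows from $\tilde p_n-p_n=(1-p_n)\tilde p_n-p_n(1-\tilde p_n)$.

In the graded case, the unitaries that multiply degree $q$ by $e^{iqt}$ commute with $B$. By uniqueness they commute with $p_n$. As $p_n$ has rank one, it is supported in one degree. By (1) and (4), that degree does not depend on $n$.
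\end{proof}

\begin{lemma}\label{l:open}
If $B\in\DS$ and $\sup_n\|\tilde B(n)-B(n)\|$ is small enough, then $\tilde B\in\DS$. Moreover, $\sup_n\|\tilde p_n-p_n\|\to0$ as $\tilde B\to B$ uniformly.
\end{lemma}

\begin{proof}
Let $\lambda_n=\|B(n)v_n\|$, and define $\CT$ on $\bigoplus_n\CH_n$ by $(\CT\xi)_{n+1}=\lambda_n^{-1}B(n)\xi_n$. It commutes with $p=\bigoplus p_n$, is unitary on $\Ran p$, and has spectral radius at most $e^{-\kappa}$ on $\ker p$. So $p$ is its Riesz projection for the exterior of the circle $|z|=e^{-\kappa/2}$.

Define $\tilde\CT$ from $\tilde B$ with the same $\lambda_n$. For $\tilde B$ near $B$, its spectrum misses this circle, and the corresponding projection $\tilde p$ tends to $p$ as $\tilde B\to B$. Conjugation by $\bigoplus e^{int}$ multiplies $\tilde\CT$ by $e^{it}$, and therefore fixes $\tilde p$. Hence $\tilde p=\bigoplus\tilde p_n$, where $\tilde p_n$ is uniformly close to $p_n$ and so has rank one. This gives (1) and (3). It also gives $\|\tilde B(n)\tilde v_n\|\ge e^{-\kappa/4}\lambda_n$ for $\tilde B$ near $B$, hence (4). Finally, $\|\tilde\CT^N(1-\tilde p)\|\le Ce^{-\kappa N/2}$ gives (2) at rate $\kappa/4$.
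\end{proof}

\subsection{The wedge space}\label{ss:wedge}

Let $w$ be any weight. Let $X_n$ be the Hilbert space of sequences with $\|\psi\|_n^2=\sum_x|\psi(x)|^2w_n(x)^{-2}$. Its dual $X_n'$ for the pairing $\langle\phi,\psi\rangle=\sum_x\phi(x)\psi(x)$ has the norm $\|\phi\|_n^2=\sum_x|\phi(x)|^2w_n(x)^2$. Different $n$ give the same spaces $X$ and $X'$ with equivalent norms. The space $\ell^2$ embeds contractively and densely in $X_n$. For an operator $Y$ on $X$, we write $\phi Y$ for the functional $\phi\circ Y$.

Adding $x$ to $S$ divides $\|e_S\|_n$ by $w_n(x)$. Thus $w_n(x)\e(e_x)$ and $w_n(x)^{-1}\iota(e_x)$ are the usual creation and annihilation operators in the normalized basis of $\CF_n$. In other words, $\CF_n$ is the Fock space of $X_n$ with polarization $P_n$. For $\psi\in X$ and $\phi\in X'$, the operators $\e(\psi)$ and $\iota(\phi)$ on $\CF_n$ satisfy
\[
\|\e(\psi)\|=\|\psi\|_n,\qquad\|\iota(\phi)\|=\|\phi\|_n,\qquad
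\e(\psi)\iota(\phi)+\iota(\phi)\e(\psi)=\langle\phi,\psi\rangle .
\]
Any two $\e$'s anticommute, and so do any two $\iota$'s.

Since $w$ is nondecreasing, $\|e_S\|_{n+1}\le\|e_S\|_n$. So $\CF_n\subset\CF_{n+1}$ contractively, and the inclusion commutes with $\e(\psi)$ and $\iota(\phi)$. For $w(k)=e^{\beta k}$ we have exactly
\begin{equation}\label{eq:nu}
\|e_S\|_{n+1}=e^{-\beta\nu_n(S)}\|e_S\|_n,\qquad
\nu_n(S)=\#\{x\in S:[x]<n\}+\#\{x\notin S:[x]>n\}.
\end{equation}
Condition \eqref{eq:rows} says that $\sup_x\|r_x\|_{[x]}<\infty$. It makes \eqref{eq:W} uniformly bounded, and it follows from \eqref{eq:L} when $w(k)=e^{\beta k}$ with $\beta<\gamma$. Since $q_{n+1}=q_n+d$ and $W^E(n)$ removes $d$ sites, $W^E$ preserves the charge.

We use one nontrivial fact about $\CF_n$, the equivalence of Fock representations \cite{SS,PSt}. Let $U^\circ\subset X'$ be the annihilator of a subspace $U\subset X$. Let $\Lambda\mathfrak h$ be the Hilbert exterior algebra of a Hilbert space $\mathfrak h$. For a pair $h=(\psi,\phi)$, put $\chi(h)=\e(\psi)+\iota(\phi)$.

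\begin{theorem}[Shale--Stinespring, Powers--St\o rmer]\label{t:SS}
Let $R$ be the orthogonal projection of $X_n$ onto a closed subspace $U$, and suppose that $R-P_n$ is Hilbert--Schmidt. Then the vectors $v\in\CF_n$ with
\begin{equation}\label{eq:vac}
\e(\psi)v=0\quad(\psi\in U),\qquad \iota(\phi)v=0\quad(\phi\in U^\circ)
\end{equation}
form a line. For a unit vector $v$ in this line, the map $h_1\wedge\dots\wedge h_k\mapsto\chi(h_1)\cdots\chi(h_k)v$ extends to a unitary operator from $\Lambda\big(U^\perp\oplus(U^\perp)^\circ\big)$ onto $\CF_n$.
\end{theorem}

We call this line the \emph{line of $U$}. Its unit vector $v=\sum v_Se_S$ defines a probability distribution $|v_S|^2\|e_S\|_n^2$ on configurations. With $\phi=e_x/w_n(x)$, the probability that $x\in S$ is $\|\iota(\phi)v\|_n^2=\|\phi R\|_n^2=R(x,x)$. Hence, if $R-P_n$ is of trace class,
\begin{equation}\label{eq:mean}
\mathbb E\,q_n=\tr(R-P_n),\qquad \mathbb E\,\nu_n\le\|R-P_n\|_1 .
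\end{equation}

\section{Domination Implies Invertibility}\label{s:DStoInv}

In this section $w$ is any weight, and $L$ is any bounded operator satisfying \eqref{eq:rows}. Replacing $L$ by $L-E$, we take $E=0$ and drop it from the notation. For a site $x$ of level $n$, let $W_x(\phi)$ be the product \eqref{eq:W} with the factor $\iota(r_x)$ replaced by $\iota(\phi)$. Let $W_x'$ be the product with that factor omitted. Then $W_x(\phi)=\pm\iota(\phi)W_x'=\pm W_x'\iota(\phi)$.

\begin{prop}\label{p:cramer}
Suppose that $W$ is dominated at rate $\kappa$, with $u_n,\ell_n$ as in \eqref{eq:norm}. Then $L$ is invertible, and its inverse $G$ satisfies
\begin{equation}\label{eq:cramer}
G(y,x)=\ell_{[x]+1}\big(W_x(e_y)u_{[x]}\big),\qquad |G(y,x)|\le Ce^{-\kappa|[x]-[y]|}.
\end{equation}
\end{prop}

\begin{proof}
Define $G$ by the formula in \eqref{eq:cramer}. By Lemma~\ref{l:unique}, all $u_n$ have the same charge $q$, and $\ell_n$ vanishes on the other charges. So \eqref{eq:rankone} gives
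\begin{equation}\label{eq:wrong}
\|W_N(n)\xi\|_{n+N}\le Ke^{-\kappa N}\frac{\mu_{n+N}}{\mu_n}\|\xi\|_n\qquad\text{if $\xi\in\CF_n$ has charge $q\pm1$.}
\end{equation}

\emph{Decay.} Let $n=[x]$ and $m=[y]$. Since contractions anticommute,
\[
G(y,x)=\begin{cases}
\pm\ell_m\big(\iota(e_y)\,W_{m-n-1}(n+1)\,W_x'u_n\big),& m>n,\\
\pm\ell_{n+1}\big(W_x'\,W_{n-m}(m)\,\iota(e_y)u_m\big),& m\le n.
\end{cases}
\]
The vector $W_x'u_n\in\CF_{n+1}$ has charge $q+1$, and $\iota(e_y)u_m\in\CF_m$ has charge $q-1$. Also, $\iota(e_y)$ has norm $1$ on $\CF_m$, and $W_x'$ is uniformly bounded on $\CF_n$. The bound in \eqref{eq:cramer} now follows from \eqref{eq:rankone} and \eqref{eq:wrong}. In particular, $G$ is bounded on $\ell^2$.

\emph{Right inverse.} By continuity in $\phi\in X'$, we have $(LG)(y,x)=\ell_{n+1}(W_x(r_y)u_n)$. If $m=n$, this is $\delta_{xy}$, because a repeated contraction gives zero. If $m<n$, then $u_n=W_{n-m}(m)u_m$ already contains the factor $\iota(r_y)$, so $\iota(r_y)u_n=0$. If $m>n$, then $\ell_{n+1}=\ell_{m+1}W_{m-n}(n+1)$ gives $\ell_{n+1}\iota(r_y)=0$. Thus $LG=I$.

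\emph{Left inverse.} Fix sites $y,z$, and put $\Theta=\e(e_z)\iota(e_y)$ and $\pi_n=\ell_n(\Theta u_n)$. The anticommutation relations give $[\Theta,\iota(r_x)]=-L(x,z)\iota(e_y)$. By the Leibniz rule,
\[
\pi_n-\pi_{n+1}=-\ell_{n+1}\big([\Theta,W(n)]u_n\big)=\sum_{[x]=n}G(y,x)L(x,z).
\]
Moreover,
\[
\pi_N=\pm\ell_N\big(\e(e_z)W_N(0)\iota(e_y)u_0\big),\qquad
\delta_{yz}-\pi_{-N}=\pm\ell_0\big(\iota(e_y)W_N(-N)\e(e_z)u_{-N}\big).
\]
Since $\|\e(e_z)\|\le1$ on every $\CF_n$, both expressions tend to $0$ as $N\to\infty$, by \eqref{eq:rankone} and \eqref{eq:wrong}. Summing over $n$ gives $(GL)(y,z)=\delta_{yz}$.
\end{proof}

\section{Domination on the Resolvent Set}\label{s:InvtoDS}

We return to \eqref{eq:L} and $w(k)=e^{\beta k}$. In Sections~\ref{ss:green}--\ref{ss:constr} we again take $E=0$, and we assume that $G=L^{-1}$ exists.

\subsection{The Green's function and a splitting of the sequence space}\label{ss:green}

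We start with the Combes--Thomas estimate.

\begin{lemma}\label{l:CT}
There are $C_0>0$ and $\kappa\in(0,\beta)$, depending only on $M,\gamma,\beta$ and an upper bound for $\|G\|$, such that
\begin{equation}\label{eq:G}
|G(x,y)|\le C_0e^{-\kappa|[x]-[y]|}\qquad\text{for all }x,y.
\end{equation}
For $L=J-E$ as in Theorem~\ref{t:block}(c), the bound \eqref{eq:G} holds, with some $C_0$, for every $\kappa>0$ with $2\alpha\sinh\kappa<\delta$.
\end{lemma}

\begin{proof}
Given $x$ and $y$, let $F:\Z\to\mathbb R$ be bounded and monotone, with increments of size at most $\kappa$ and with $F([x])-F([y])=\kappa|[x]-[y]|$. Let $\Delta=e^FLe^{-F}-L$. Then
\[
\|\Delta\|\le M\sum_ke^{-\gamma|k|}(e^{\kappa|k|}-1),
\]
which tends to $0$ with $\kappa$. For $J-E$, the two off-diagonals give instead
\[
\|\Delta\|\le\alpha(e^\kappa-1)+\alpha(1-e^{-\kappa})=2\alpha\sinh\kappa,
\]
while $\|G\|^{-1}=\delta$. Whenever $\|\Delta\|<\|G\|^{-1}$, the Neumann series gives $\|e^FGe^{-F}\|\le(\|G\|^{-1}-\|\Delta\|)^{-1}$. Take the $(x,y)$ entry.
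\end{proof}

Until the end of Section~\ref{ss:constr}, fix any $C_0$ and $\kappa\in(0,\beta)$ for which \eqref{eq:G} holds. All constants depend only on $d,M,\gamma,\beta,\kappa,C_0$. Put $g_x=Ge_x$, and define on $X$
\[
\Pi_n=P_n+G[P_n,L].
\]

\begin{lemma}\label{l:Pi}
On $X_n$ we have $\|\Pi_n-P_n\|_1\le C$. Moreover,
\begin{equation}\label{eq:Pi}
\Pi_n\Pi_m=\Pi_{\max(n,m)},\qquad \Pi_n-\Pi_{n+1}=\sum_{[x]=n}g_x\otimes r_x,\qquad
r_x\Pi_n=\begin{cases}r_x,&[x]\ge n,\\0,&[x]<n,\end{cases}
\end{equation}
and for all $N\ge0$,
\begin{equation}\label{eq:dich}
\|(1-\Pi_n)\psi\|_{n+N}\le Ce^{-\kappa N}\|\psi\|_n,\qquad
\|\Pi_{n+N}\psi\|_n\le Ce^{-\kappa N}\|\psi\|_{n+N}.
\end{equation}
\end{lemma}

\begin{proof}
The $(x,y)$ entry of $[P_n,L]$ vanishes unless exactly one of $[x],[y]$ is at least $n$. So it is bounded by $Me^{-\gamma|[x]-n|}e^{-\gamma|[y]-n|}$. Since $\beta<\gamma$, row $x$ of $[P_n,L]$ is a covector $\phi_x$ with $\|\phi_x\|_n\le Ce^{-\gamma|[x]-n|}$. Now $\Pi_n-P_n=\sum_xg_x\otimes\phi_x$ and $\|g_x\|_n\le\|G\|$, which gives the trace norm bound.

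On $\ell^2$ we have $\Pi_n=GP_nL$. This proves \eqref{eq:Pi} on $\ell^2$, and hence on $X$ by density.

By \eqref{eq:G} and $\kappa<\gamma$, we have $|((\Pi_n-P_n)\psi)(x)|\le Ce^{-\kappa|[x]-n|}\|\psi\|_n$. Since $\kappa<\beta$, it follows that
\[
\|(\Pi_n-P_n)\psi\|_m\le Ce^{-\kappa|m-n|}\|\psi\|_n\qquad\text{for all }m,n.
\]
Finally, $\|(1-P_n)\psi\|_{n+N}\le e^{-\beta N}\|\psi\|_n$ and $\|P_{n+N}\psi\|_n\le e^{-\beta N}\|\psi\|_{n+N}$. Together these give \eqref{eq:dich}.
\end{proof}

Put $U_n=\Ran\Pi_n$ and $V_n=\ker\Pi_n$. By \eqref{eq:Pi}, we have $V_n\subset V_{n+1}$ and
\begin{equation}\label{eq:flags}
U_n=U_{n+1}\oplus\operatorname{span}\{g_x:[x]=n\},\qquad
U_{n+1}^\circ=U_n^\circ+\operatorname{span}\{r_x:[x]=n\}.
\end{equation}
Also, the rows of level $n$ vanish on $V_n$ and on $U_{n+1}$.

Let $R_n$ be the orthogonal projection of $X_n$ onto $U_n$. Taking adjoints in $X_n$, put
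\[
Y_n=R_n-\Pi_n=R_n(\Pi_n^*-\Pi_n).
\]
Since $P_n^*=P_n$, Lemma~\ref{l:Pi} gives $\|Y_n\|_1\le C$ and $\|R_n-P_n\|_1\le C$. So Theorem~\ref{t:SS} applies to $U_n$. Let $v_n\in\CF_n$ be a unit vector in the line of $U_n$.

\subsection{Lower bound along the invariant line}

\begin{lemma}\label{l:lower}
We have $W(n)v_n=\lambda_nv_{n+1}$ with $|\lambda_n|\ge C^{-1}$.
\end{lemma}

\begin{proof}
Let $v=\iota(r_{(n,d)})\cdots\iota(r_{(n,1)})v_n\in\CF_n$. By \eqref{eq:flags} and the anticommutation relations, $v$ satisfies \eqref{eq:vac} for $U=U_{n+1}$. Regarded as an element of $\CF_{n+1}$, it is therefore a multiple $\lambda_nv_{n+1}$.

For $[x]=[y]=n$ we have $\e(g_y)v_n=0$ and $\langle r_x,g_y\rangle=\delta_{xy}$. Hence
\[
\e(g_{(n,1)})\cdots\e(g_{(n,d)})v=v_n,\qquad\text{and so}\qquad\|v\|_n\ge\|G\|^{-d}.
\]
It remains to compare the norms of $v$ in $\CF_n$ and $\CF_{n+1}$. The orthogonal projection of $X_n$ onto $U_{n+1}$ differs from $R_n$ by an orthogonal projection of rank $d$. So \eqref{eq:mean}, applied to $v/\|v\|_n$ in $\CF_n$, gives $\mathbb E\,\nu_n\le\|R_n-P_n\|_1+d\le C$. By \eqref{eq:nu} and Jensen's inequality,
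\[
|\lambda_n|^2=\|v\|_{n+1}^2=\|v\|_n^2\,\mathbb E\,e^{-2\beta\nu_n}\ge\|G\|^{-2d}e^{-2\beta C}.\qedhere
\]
\end{proof}

\subsection{Construction of the splitting}\label{ss:constr}

Theorem~\ref{t:SS} describes $\CF_n$ in terms of $U_n^\perp$. We need a description in terms of the invariant complement $V_n$.

\begin{lemma}\label{l:Phi}
The space $\mathfrak h_n=V_n\oplus V_n^\circ$ has a Hilbert norm, equivalent uniformly in $n$ to that of $X_n\oplus X_n'$, for which
\[
\Phi_n(h_1\wedge\dots\wedge h_k)=\chi(h_1)\cdots\chi(h_k)v_n
\]
extends to an isomorphism $\Lambda\mathfrak h_n\to\CF_n$ with $\|\Phi_n^{\pm1}\|\le C$.
\end{lemma}

\begin{proof}
The operator $Y=Y_n$ vanishes on $U_n$ and has range in $U_n$, so $Y^2=0$. On $U_n^\perp$ we have $1+Y=1-\Pi_n$. Hence
\[
(\psi,\phi)\mapsto\big((1+Y)\psi,\ \phi(1-Y)\big)
\]
maps $U_n^\perp\oplus(U_n^\perp)^\circ$ onto $\mathfrak h_n$. This map and its inverse are uniformly bounded. We give $\mathfrak h_n$ the norm that makes it unitary.

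The singular value decomposition gives $Y=\sum_j\psi_j\otimes\phi_j$ with $\phi_j\in U_n^\circ$ and $\sum_j\|\psi_j\|_n\|\phi_j\|_n=\|Y\|_1$. The operator $Z=\sum_j\e(\psi_j)\iota(\phi_j)$ on $\CF_n$ satisfies
\[
\|Z\|\le\|Y\|_1,\qquad Zv_n=0,\qquad[Z,\e(\psi)]=\e(Y\psi),\qquad[Z,\iota(\phi)]=-\iota(\phi Y).
\]
Therefore $e^Zv_n=v_n$, $e^Z\e(\psi)e^{-Z}=\e((1+Y)\psi)$ and $e^Z\iota(\phi)e^{-Z}=\iota(\phi(1-Y))$. Under the identification above, $\Phi_n$ is thus $e^Z$ composed with the unitary operator of Theorem~\ref{t:SS}. So $\|\Phi_n^{\pm1}\|\le e^{\|Y\|_1}$.
\end{proof}

\begin{prop}\label{p:DS}
The sequence $W$ is dominated at rate $\kappa$. Its dominant vectors $v_n$ have charge $q=-\ind(P_0L|_{\Ran P_0})$, and the restriction of $W$ to charge $q$ is dominated at rate $2\kappa$. The constants depend only on $d,M,\gamma,\beta,\kappa,C_0$.
\end{prop}

\begin{proof}
For $\psi\in V_n$, the rows of level $n$ vanish on $\psi$, so $W(n)\e(\psi)=(-1)^d\e(\psi)W(n)$. For $\phi\in V_n^\circ$, the covector $\phi-\phi\Pi_{n+1}=\phi(\Pi_n-\Pi_{n+1})$ is a combination of those rows, so $W(n)\iota(\phi)=(-1)^d\iota(\phi\Pi_{n+1})W(n)$. Iterating and using Lemma~\ref{l:lower}, we get on tensors of finite degree
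\begin{equation}\label{eq:conj}
\Phi_{n+N}^{-1}W_N(n)\Phi_n=\lambda_n\cdots\lambda_{n+N-1}\,\Lambda\tau_{n,N},
\end{equation}
where $\tau_{n,N}:\mathfrak h_n\to\mathfrak h_{n+N}$ is given by $\tau_{n,N}(\psi,\phi)=(-1)^{dN}(\psi,\phi\Pi_{n+N})$. By \eqref{eq:dich}, $\|\tau_{n,N}\|\le Ce^{-\kappa N}$.

Let $p_n$ be the projection of $\Lambda\mathfrak h_n$ onto degree $0$, transported by $\Phi_n$. Conditions (1), (3) and (4) of Definition~\ref{d:DS} follow from \eqref{eq:conj}, Lemma~\ref{l:Phi} and Lemma~\ref{l:lower}. Choose $N_0$ so that $\|\tau_{n,N}\|\le1$ for $N\ge N_0$. For such $N$, the norm of $\Lambda\tau_{n,N}$ on the sum of all degrees $\ge k$ is at most $\|\tau_{n,N}\|^k$. Taking $k=1$ gives (2) for $N\ge N_0$. For $N<N_0$, condition (2) follows from (3) and (4) after increasing $K$.

By Lemma~\ref{l:unique}, the $v_n$ have a common charge $q$. The map $\Phi_n$ sends a product of $i$ elements of $V_n$ and $j$ elements of $V_n^\circ$ to charge $q+i-j$. So the part of $\ker p_n$ of charge $q$ comes from $i=j\ge1$. Taking $k=2$ above gives the rate $2\kappa$.

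Write $P=P_0$. Since $Y_0=R_0Y_0(1-R_0)$ has trace zero, \eqref{eq:mean} gives $q=\tr(\Pi_0-P)=\tr G[P,L]$. This trace is the sum of the diagonal entries, so it may be computed on $\ell^2$. There $PL(1-P)$ and $(1-P)LP$ are of trace class, and
\begin{align*}
q&=\tr\big(PL(1-P)GP\big)-\tr\big(PG(1-P)LP\big)\\
&=\tr(P-PLP\cdot PGP)-\tr(P-PGP\cdot PLP).
\end{align*}
By Calder\'on's formula for the Fredholm index, this equals $-\ind(PL|_{\Ran P})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} and its consequences}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (a) and (b) follow from Proposition~\ref{p:cramer}, Lemma~\ref{l:CT} and Proposition~\ref{p:DS}.

Let $L$ be self-adjoint. For $z\in\rho(L)$, the operator $P_0(L-z)|_{\Ran P_0}$ is Fredholm and normal, so its index is $0$. Thus the dominant line of $W^z$ has charge $0$, and $W^{z,0}\in\DS$.

Conversely, let $W^{E,0}\in\DS$. We may assume that $E$ is real. By Lemma~\ref{l:open}, $W^{z,0}\in\DS$ for $z$ in a disc $|z-E|<\eta$, with idempotents $p_n(z)$ continuous in $z$. For a site $x$ of level $n$, define $F_x(z)\in\C$ by
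\[
p_{n+1}(z)\,W^z_x(e_x)\,p_n(z)=F_x(z)\,W^{z}(n)\,p_n(z).
\]
This makes sense because $W_x^z(e_x)$ preserves the charge, and $W^z(n)p_n(z)$ is a nonzero operator of rank one with the same range as $p_{n+1}(z)$. The function $F_x$ is continuous on the disc.

For nonreal $z$ we have $z\in\rho(L)$. By uniqueness, $p_n(z)$ is then the restriction to charge $0$ of the idempotent of $W^z$. So \eqref{eq:cramer} gives $F_x(z)=(L-z)^{-1}(x,x)$, and in particular $F_x(\bar z)=\overline{F_x(z)}$. By continuity, $\operatorname{Im}F_x(t+is)\to0$ as $s\to0$, locally uniformly in $t\in(E-\eta,E+\eta)$. By Stieltjes inversion, the spectral measure of $e_x$ vanishes on this interval. Since $\eta$ does not depend on $x$, we get $E\in\rho(L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
By Proposition~\ref{p:cramer}, $(L-E)^{-1}$ exists and has the form \eqref{eq:L}. Apply Lemma~\ref{l:CT} to this operator, whose inverse is $L-E$.
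\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:unbounded}]
Let $D=\bigoplus D_n$. Since $\|D_n^{-1}f_n\|\le1$, the matrix of $D^{-1}(H-E)$ defines an operator $\tilde L$ of the form \eqref{eq:L}. We have $\tilde L^*=(H^*-\bar E)D^{-1}$, and $D^{-1}$ maps $\ell^2$ bijectively onto the domain of $H^*$. Hence $\tilde L$ is invertible if and only if $\bar E\in\rho(H^*)$, that is, $E\in\rho(H)$. The cocycle of $\tilde L$ at energy $0$ is $W^E(n)/\det D_n$, and likewise for $B^E$. Apply Theorem~\ref{t:main}(a), or Theorem~\ref{t:block}(a), which is proved next.
\end{proof}

\section{The Case with Block Jacobi Operators}\label{s:block}

For $L=J$, every $\beta>0$ is allowed. Fix $E$ and write $W=W^E$. Call $S$ a \emph{window configuration at time $n$} if it contains all sites of level $>n$ and no site of level $<n-1$. For these, $\|e_S\|_n=1$. Let $Q_n$ be the orthogonal projection of $\CF_n$ onto their span, and put
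\[
\hat B(n)=Q_{n+1}W(n)Q_n .
\]
Let $\mathbf e_m=e_{(m,1)}\wedge\dots\wedge e_{(m,d)}$. We regard $(\psi_n,\psi_{n-1})\in\C^{2d}$ as a sequence supported on two levels. Then $\xi\mapsto\xi\wedge\mathbf e_{n+1}\wedge\mathbf e_{n+2}\wedge\cdots$ identifies $\Lambda\C^{2d}$ with $\Ran Q_n$, and degree $k$ corresponds to charge $k-d$.

\begin{lemma}\label{l:window}
On $\Lambda^k\C^{2d}$ we have $\hat B(n)=(-1)^{kd}B^{E,k}(n)$. Moreover, $\|W(n)-Q_{n+1}W(n)Q_n\|\le Ce^{-\beta}$, where $C$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:W} writes $W(n)$ as a sum over the $d$-element sets $I$ of sites on levels $n-1,n,n+1$. The term for $I$ is the corresponding minor of $(c_{n-1},\ b_n-E,\ a_n)$, times the product of the $\iota(e_x)$ with $x\in I$. In particular, the entries of $\hat B(n)$ are zero or signed minors.

Suppose that $a_n$ is invertible, and let $\xi=\xi_1\wedge\dots\wedge\xi_k$. Add to each $\xi_i$ a component on level $n+1$, so that the resulting $\tilde\xi_i$ solves the $n$th equation. This does not change $\xi\wedge\mathbf e_{n+1}$. The rows of level $n$ vanish on the $\tilde\xi_i$, so
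\[
W(n)(\xi\wedge\mathbf e_{n+1}\wedge\cdots)=(-1)^{kd}\det(a_n)\,\tilde\xi_1\wedge\dots\wedge\tilde\xi_k\wedge\mathbf e_{n+2}\wedge\cdots .
\]
Applying $Q_{n+1}$ deletes the components on level $n-1$, which turns $\tilde\xi_i$ into $A^E(n)\xi_i$. This proves the first claim for invertible $a_n$. It also provides the polynomial extension of $B^{E,k}(n)$ to all $a_n$.

For $I\subset S$, \eqref{eq:nu} gives
\[
\frac{\|e_{S\setminus I}\|_{n+1}}{\|e_S\|_n}=e^{-\beta j},\qquad
j=\#\{x\in S\setminus I:[x]<n\}+\#\{x\notin S:[x]>n\}.
\]
Here $j=0$ exactly when $S$ and $S\setminus I$ are window configurations at times $n$ and $n+1$, respectively. For fixed $I$, the map $S\mapsto S\setminus I$ is injective. Hence the norm in the second claim is at most $e^{-\beta}$ times the sum of the absolute values of the minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:block}]
By Lemma~\ref{l:unique}, the signs $(-1)^{kd}$ do not affect domination. So we may work with $\hat B$.

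Suppose that $\hat B\in\DS$. Its extension by zero to $\CF_n$ is also dominated. In the normalized bases $e_S/\|e_S\|_n$, this extension does not depend on $\beta$. By Lemmas~\ref{l:window} and~\ref{l:open}, $W\in\DS$ for large $\beta$. Thus $E\in\rho(J)$ by Theorem~\ref{t:main}(a). If $J$ is self-adjoint and $B^{E,d}\in\DS$, the same argument in charge $0$ and Theorem~\ref{t:main}(c) give $E\in\rho(J)$.

Conversely, let $E\in\rho(J)$, and let \eqref{eq:G} hold for $L=J-E$ with some $\kappa>0$. Choose $\beta>\kappa$. Apply Proposition~\ref{p:DS}, and normalize $u_n,\ell_n$ as in \eqref{eq:norm}. Let $\mathcal A_n\subset\CF_n$ be the closed span of the $e_S$ such that $S$ contains all sites of level $>n$. Let $\mathcal N_n$ be the closed span of the $e_S$ such that $S$ contains some site of level $<n-1$. Both families are invariant under $W$, and
\[
\Ran Q_n\subset\mathcal A_n,\qquad(1-Q_n)\mathcal A_n\subset\mathcal N_n,\qquad Q_n\mathcal N_n=0 .
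\]
Hence $Q_{n+1}W(n)=\hat B(n)Q_n$ on $\mathcal A_n$, and $\hat B_N(n)=Q_{n+N}W_N(n)Q_n$.

If $[x]>n$, then $\Pi_ne_x=GP_nLe_x=e_x$. So $\e(e_x)u_n=0$ for these $x$, which means that $u_n\in\mathcal A_n$. If $[x]<n-1$, then $\Pi_ne_x=0$, so $e_x\in V_n$. In that case $\e(e_x)$ raises the degree in $\Lambda\mathfrak h_n$, so $\ell_n\e(e_x)=0$. Thus $\ell_n$ vanishes on $\mathcal N_n$.

It follows that $\hat u_n=Q_nu_n$ and $\hat\ell_n=\ell_n|_{\Ran Q_n}$ satisfy \eqref{eq:norm} for $\hat B$. Since $\hat\ell_n(\hat u_n)=1$, we also have $K^{-1}\mu_n\le\|\hat u_n\|\le\mu_n$. Compressing \eqref{eq:rankone} by the $Q_n$ now shows that $\hat B$ is dominated at rate $\kappa$. In the same way, its restriction to the dominant charge is dominated at rate $2\kappa$. The new constants depend only on those of $W$. For self-adjoint $J$, the dominant charge is $0$, that is, $k=d$. This proves (a) and (b). With the last assertion of Lemma~\ref{l:CT}, it also proves the rate in (c).

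For optimality, take $a_n=c_n=\alpha I$, $b_n=(-1)^n\delta I$ and $E=0$. The diagonal part of $J$ anticommutes with the hopping part $J_0$. So $J^2=\delta^2+J_0^2$ and $\dist(0,\sigma(J))=\delta$. Define $\kappa_0$ by $2\alpha\sinh\kappa_0=\delta$. For $d=1$, the two-step transfer matrix has determinant $1$ and trace $-2-\delta^2/\alpha^2=-2\cosh2\kappa_0$. So for general $d$ it is diagonalizable, with eigenvalues $-e^{\pm2\kappa_0}$, each of multiplicity $d$. The two largest eigenvalue moduli of $B^{0,d}_2(n)$ therefore have ratio $e^{-4\kappa_0}$. Condition (2) of Definition~\ref{d:DS} bounds the ratio of the two largest singular values of $B_N(n)$ by $Ke^{-\kappa N}$. Hence no rate above $2\kappa_0$ is possible.
\end{proof}

\section{The Case with Dynamically Defined Operators}\label{s:dyn}

We absorb $E$ into $h_0$. The only new point is that invertibility at every $\omega$ is automatically uniform.

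\begin{lemma}\label{l:uniform}
If every $L_\omega$ is invertible, then $\sup_\omega\|L_\omega^{-1}\|<\infty$. If $\omega_0$ has a dense orbit and $L_{\omega_0}$ is invertible, then every $L_\omega$ is invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:CT}, each $G_\omega=L_\omega^{-1}$ decays exponentially, so it also inverts $L_\omega$ on $\ell^\infty$. Suppose that the norms of the $G_\omega$ on $\ell^\infty$ are unbounded. Then there are $\omega_j$ and $\psi^{(j)}$ with $\|\psi^{(j)}\|_\infty=1$ and $\|L_{\omega_j}\psi^{(j)}\|_\infty\to0$. After translating, we may assume that $\|\psi^{(j)}_0\|\ge1/2$. Along a subsequence, $\omega_j\to\omega$ and $\psi^{(j)}\to\psi$ pointwise. By dominated convergence, $\psi$ is a nonzero bounded solution of $L_\omega\psi=0$, a contradiction.

The transposes of the $L_\omega$ also form a family of the type \eqref{eq:Lomega}. So both the row sums and the column sums of $|G_\omega(x,y)|$ are uniformly bounded. Schur's test gives the first claim.

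If $T^{n_j}\omega_0\to\omega$, then $L_{T^{n_j}\omega_0}\to L_\omega$ strongly, and the same holds for the adjoints. These operators are unitarily equivalent to $L_{\omega_0}$. Hence $L_\omega$ and $L_\omega^*$ are both bounded below by $\|L_{\omega_0}^{-1}\|^{-1}$, and $L_\omega$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dyn}]
If one of the cocycles in the statement is dominated over $T$, then it is dominated along each orbit. By Theorem~\ref{t:main} or Theorem~\ref{t:block}, every $L_\omega$ is invertible.

Conversely, suppose that every $L_\omega$ is invertible. By Lemmas~\ref{l:uniform} and~\ref{l:CT}, the bound \eqref{eq:G} holds with $C_0$ and $\kappa$ independent of $\omega$. By Proposition~\ref{p:DS} and the proof of Theorem~\ref{t:block}, the relevant sequences along all orbits are dominated with common constants. Let $p(\omega)$ be the idempotent at time $0$ for the orbit of $\omega$. By Lemma~\ref{l:unique}, the idempotent at time $n$ is $p(T^n\omega)$. The estimate in that lemma and the continuity of the cocycle show that $p$ is continuous. The statement about $\omega_0$ follows from the second part of Lemma~\ref{l:uniform}.
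\end{proof}

\end{document}
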